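\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Short proofs for the SHE with L\'evy noise]{The stochastic heat equation with L\'evy noise:\\ Short proofs of moment bounds and strong intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

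\begin{document}

\begin{abstract}
Berger, Chong and Lacoin proved that the stochastic heat equation $\partial_tu=\frac12\Delta u+\beta u\xi$, where $\xi$ is a non-trivial L\'evy noise with positive jumps and finite mean, is strongly intermittent for all $\beta>0$ and all $d\geq1$. We give a short proof of this theorem. It applies the Cauchy--Schwarz inequality once, to a weighted count of chains of three-point clusters, and needs neither spatial coarse-graining nor a variance estimate. We also give a short proof of the non-degeneracy and $L^p$-convergence theorem on which the statement rests, under the same assumptions, without decoupling inequalities or stochastic integration. For light-tailed noise and $d\geq2$, the two arguments recover the small-$\beta$ behavior of the Lyapunov exponents, with an explicit error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

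\section{Introduction}

This paper is about the \emph{stochastic heat equation} (SHE)
\begin{equation}\label{eq:SHE}
\partial_t u=\tfrac12\Delta u+\beta u\xi,\qquad u(0,\cdot)=\delta_0,
\end{equation}
on $\R^d$, with $\beta>0$ and $\xi$ a pure-jump space-time L\'evy noise whose jumps are positive. Berger, Chong and Lacoin \cite{BCL} showed that its solution is strongly intermittent however small $\beta$ is, even if $d\geq3$. Our aim is a short and self-contained proof of this fact. We begin with the definitions.

\subsection{L\'evy noise and truncated partition functions}

Let $\lambda$ be a measure on $(0,\infty)$ with $\lambda([a,\infty))<\infty$ for all $a>0$, and set
\[
\mu_{a,b}(p):=\int_{[a,b)}z^p\,\lambda(\dd z),\qquad \mu:=\mu_{1,\infty}(1).
\]
Let $\go$ be a Poisson process on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $\nu:=\dd t\otimes\dd x\otimes\lambda(\dd z)$. We call the three coordinates time, position and mark, and write $\go^A$ for the set of points with mark in $A$. The noise $\xi$ is the limit as $a\downarrow0$ of
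\[
\xi^a:=\sum_{(t,x,z)\in\go^{[a,\infty)}}z\,\delta_{(t,x)}-\mu_{a,1}(1)\,\dd t\,\dd x .
\]

A \emph{chain} is a finite, possibly empty, set $\sigma=\{(t_i,x_i,z_i)\}_{i=1}^k$ with $0<t_1<\dots<t_k$. We put $(t_0,x_0):=(0,0)$, $\Delta t_i:=t_i-t_{i-1}$ and $\Delta x_i:=x_i-x_{i-1}$. The symbol $\Subset$ means ``is a finite subset of''. Let $\rho(t,x):=(2\pi t)^{-d/2}e^{-\|x\|^2/(2t)}$. If $t_k<t$, define
\[
w_{t,*}(\sigma):=\prod_{i=1}^k\beta z_i\,\rho(\Delta t_i,\Delta x_i),\qquad
w_{t,x}(\sigma):=w_{t,*}(\sigma)\,\frac{\rho(t-t_k,x-x_k)}{\rho(t,x)}\quad(x\in\R^d),
\]
and let both weights be zero if $t_k\geq t$. With the convention $\rho(t,*):=1$, the \emph{truncated partition functions} are
\begin{equation}\label{eq:Z}
\cZ^a_\beta(t,x):=\rho(t,x)\,e^{-\beta\mu_{a,1}(1)t}\sum_{\sigma\Subset\go^{[a,\infty)}}w_{t,x}(\sigma),
\qquad a\in(0,1],\ x\in\R^d\cup\{*\}.
\end{equation}
These are the quantities studied in \cite{BL} and \cite[Section~1.3]{BCL}. The point-to-point function solves \eqref{eq:SHE} with $\xi^a$ in place of $\xi$, and the free-end function is its total mass: $\cZ^a_\beta(t,*)=\int\cZ^a_\beta(t,x)\,\dd x$. The assumptions of \cite{BCL} on large and small jumps are
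\begin{gather}
\int_{[1,\infty)}(\log z)^{d/2}\,\lambda(\dd z)<\infty,\label{eq:large}\\
\mu_{0,1}(2)<\infty\ \text{ if }d=1,\qquad
\int_{(0,1)}z^{1+\frac2d}\,|\log z|\,\lambda(\dd z)<\infty\ \text{ if }d\geq2.\label{eq:small}
\end{gather}
We use one earlier result on the model. It is needed only for noises with $\mu=\infty$, so it plays no role in the proof of intermittency.

\begin{theorema}[{Berger and Lacoin \cite[Prop.~2.5]{BL}}]\label{thm:A}
Under \eqref{eq:large}, $\cZ^a_\beta(t,*)<\infty$ a.s.\ for all $a\in(0,1]$ and $\beta,t>0$.
\end{theorema}

The same then holds for $\cZ^a_\beta(t,x)$ at each $x\in\R^d$. Indeed, it holds for almost every $x$ by Fubini's theorem, and the law of $\cZ^a_\beta(t,x)/\rho(t,x)$ does not depend on $x$, because $\nu$ is invariant under $(s,y,z)\mapsto(s,y+sx/t,z)$.

\subsection{Intermittency}

Suppose that $\mu<\infty$. Let $\cZ_\beta:=\lim_{a\to0}\cZ^a_\beta$ and
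\begin{equation}\label{eq:gamma}
W_t:=e^{-\beta\mu t}\cZ_\beta(t,*),\qquad
\bar\gamma_\beta(p):=\lim_{t\to\infty}\frac1t\log\E[W_t^p].
\end{equation}
We will see that under \eqref{eq:small} these limits exist and $\E[W_t]=1$. Thus the $\bar\gamma_\beta(p)$ are the \emph{normalized moment Lyapunov exponents}. Intermittency of order $p>1$ means $0<\bar\gamma_\beta(p)<\infty$, and \emph{strong intermittency} means $-\infty<\bar\gamma_\beta(p)<0$ for $p\in(0,1)$.

Chong and Kevei \cite{CK} proved intermittency of all orders $p\in(1,3)$ for $d=1$, and of orders close to $1+\frac2d$ for $d\geq2$. The remaining orders, and strong intermittency, were obtained in \cite{BCL}. The analogous property of lattice directed polymers is very strong disorder. It holds for all $\beta>0$ if $d\leq2$, but for light-tailed disorder in $d\geq3$ it fails when $\beta$ is small; see \cite{Lac,JL} and the references there. The proof below locates the difference in one elementary fact: as $\delta\to0$, the area of $\{s\in(0,1)^2:s_1s_2\leq\delta\}$ is much larger than $\delta$.

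\section{Main results}

Theorems \ref{thm:local} and \ref{thm:int} are the theorems named ``Non-degeneracy'' and ``Strong intermittency'' in \cite[Section~2]{BCL}. Our contribution is their proofs.

\subsection{Non-degeneracy and moments}

Let $\E_<$ denote expectation over $\go^{(0,1)}$ with $\go^{[1,\infty)}$ fixed.

\begin{theorem}[Non-degeneracy]\label{thm:local}
Assume \eqref{eq:large} and \eqref{eq:small}. Let $\beta,t>0$, $x\in\R^d\cup\{*\}$ and $p\in[1,1+\frac2d)$.
\begin{enumerate}
\item[(i)] Almost surely, $\cZ_\beta(t,x)=\lim_{a\to0}\cZ^a_\beta(t,x)$ exists and belongs to $(0,\infty)$.
\item[(ii)] Almost surely, $\E_<[|\cZ^a_\beta(t,x)-\cZ_\beta(t,x)|^p]\to0$ as $a\to0$.
\item[(iii)] If $\mu_{1,\infty}(p)<\infty$, then $\cZ^a_\beta(t,x)\to\cZ_\beta(t,x)$ in $L^p(\P)$.
\end{enumerate}
\end{theorem}

\subsection{Lyapunov exponents and intermittency}

The next statement is the main theorem. Condition \eqref{eq:small} is the standing assumption under which the exponents are defined in \cite{BCL}.

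\begin{theorem}[Strong intermittency]\label{thm:int}
Let $d\geq1$ and $\beta>0$. Assume \eqref{eq:small}, $\lambda\not\equiv0$ and $\mu<\infty$. Then $\bar\gamma_\beta(p)$ exists for every $p>0$, and
\[
-\infty<\bar\gamma_\beta(p)<0\quad\text{for }p\in(0,1),\qquad
\bar\gamma_\beta(p)>0\quad\text{for }p>1.
\]
Moreover, $\bar\gamma_\beta(p)<\infty$ whenever $p<1+\frac2d$ and $\mu_{1,\infty}(p)<\infty$.
\end{theorem}

The simplification does not come at the price of precision in $\beta$ when $d\geq2$.

\begin{theorem}[Light-tailed noise]\label{thm:rate}
Assume in addition that $d\geq2$ and $\mu_{1,\infty}(1+\frac2d)<\infty$. For $p\in(0,1+\frac2d)\setminus\{1\}$ there are $c,C>0$ such that, for all small $\beta$,
\[
\exp\big(-C\beta^{-(1+\frac2d)}|\log\beta|\big)\leq|\bar\gamma_\beta(p)|\leq\exp\big(-c\beta^{-(1+\frac2d)}\big).
\]
\end{theorem}

This sharpens the statement $|\bar\gamma_\beta(p)|=\exp(-\beta^{-(1+2/d)+o(1)})$ of \cite{BCL}.

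\subsection{Relation to earlier proofs}

\subsubsection*{Moments of order $p<1$}
The proof in \cite[Section~9]{BCL} follows the coarse-graining and change-of-measure scheme of \cite{DGLT,Ton,Lac}. It splits the partition function according to the boxes visited by the path, and penalizes the environment along each sequence of boxes. It then needs the variance of a multi-body cluster count, which is estimated by a graph argument.

We keep three ideas from that proof: size-biasing, the Cauchy--Schwarz inequality, and clusters defined by a small product of time gaps. The new ingredient is a single test function $F$, a sum over all chains of clusters with Gaussian weights. All spatial integrals are then exact, so no boxes are needed, and Wald's identity replaces the variance computation. Related ideas are the detection of a planted path by counting candidates \cite{ACHZ,BP}, the rare-stretch strategy for pinning models \cite{GT}, and the use of rare favorable regions along the spine in \cite{JL}.

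\subsubsection*{Moments of order $p>1$}
The proof in \cite[Section~6]{BCL} decouples multiple Poisson integrals, applies the Burkholder--Davis--Gundy inequality, and cuts the domain of the $k$th integral iteratively into as many as $2\cdot9^k$ pieces. We use size-biasing instead, to pass to a moment of order $p-1$ of a positive sum. This device comes from \cite{Bir,LS,Viv}. We borrow from \cite{BCL} the comparison of a time gap with $z^{6/d}$, and the transfer of exponents from gaps to marks that it allows. The iterative partition is replaced by the choice of one minimal subchain and the recursion $e_{n+1}\leq1+e_n^2/4$.

Our argument uses that the jumps are positive, whereas the moment bounds of \cite{BCL} extend to signed noise. We do not revisit the other results of \cite{BCL}, such as the mild formulation, uniqueness, degeneracy, or the asymptotics for $d=1$ and for heavy tails.

\subsection{Overview of the rest of the paper}

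Section~\ref{sec:tools} collects some identities, and Section~\ref{sec:qual} contains the standard facts on Lyapunov exponents. Sections~\ref{sec:upper} and~\ref{sec:local} prove Theorem~\ref{thm:local}. The heart of Theorem~\ref{thm:int} is Section~\ref{sec:frac}, whose main estimate uses nothing beyond Lemma~\ref{lem:spine}.

\section{Preliminary tools}\label{sec:tools}

\subsection{Size-biased measure}

Let $\go'$ be a Poisson process on $(0,\infty)^2$, independent of $\go$, with intensity
\[
m(\dd s,\dd z):=\beta z\,\dd s\,\lambda(\dd z).
\]
Its points have a time and a mark but no position, and we call its finite subsets chains too. Let $\wh\nu$ be the measure on chains that gives mass one to $\emptyset$ and equals $\nu^{\otimes k}$ on $\{t_1<\dots<t_k\}$. Define $\wh m$ likewise. The multivariate Mecke equation \cite[Theorem~4.4]{LP}, summed over $k$, says that for measurable $G\geq0$,
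\begin{equation}\label{eq:mecke}
\E\Big[\sum_{\sigma\Subset\go}G(\sigma,\go)\Big]=\int\E[G(\sigma,\go\cup\sigma)]\,\wh\nu(\dd\sigma).
\end{equation}
The same holds for $\go'$ and $\wh m$.

For a Borel set $A\subseteq(0,\infty)$ with $r_A:=\beta\int_Az\,\lambda(\dd z)<\infty$, put
\[
W^A_{t,x}:=e^{-r_At}\sum_{\sigma\Subset\go^A}w_{t,x}(\sigma),\qquad x\in\R^d\cup\{*\}.
\]
If $\mu<\infty$, we abbreviate $W^a_{t,x}:=W^{[a,\infty)}_{t,x}=e^{-\beta\mu t}\cZ^a_\beta(t,x)/\rho(t,x)$. Note that
\begin{equation}\label{eq:average}
W^A_{t,*}=\int_{\R^d}\rho(t,x)\,W^A_{t,x}\,\dd x.
\end{equation}
Let $B$ be independent of $(\go,\go')$. It is a standard Brownian motion if $x=*$, and a Brownian bridge from $(0,0)$ to $(t,x)$ otherwise. The \emph{spine} is
\[
\wt\go:=\{(s,B_s,z):(s,z)\in\go',\ s<t,\ z\in A\}.
\]
The following representation is from \cite{BL}. We include its proof.

\begin{lemma}\label{lem:spine}
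For measurable $G\geq0$, we have $\E[W^A_{t,x}\,G(\go)]=\E[G(\go\cup\wt\go)]$. In particular, $\E[W^A_{t,x}]=1$.
\end{lemma}

\begin{proof}
The restriction of $\go'$ to $(0,t)\times A$ has law $e^{-r_At}\,\wh m$. Multiplying by the finite-dimensional densities of $B$, we see that $\wt\go$ has law $e^{-r_At}w_{t,x}(\sigma)\,\wh\nu(\dd\sigma)$ on chains with marks in $A$. Now apply \eqref{eq:mecke}.
\end{proof}

\subsection{Splitting a chain}

Fix $t$, $x$, $A$ and a chain $\sigma$ with $k$ points and $t_k<t$, and set $(t_{k+1},x_{k+1}):=(t,x)$. Let $Y^A(\sigma)$ be the product over $i=1,\dots,k+1$ of the variables $W^A_{\Delta t_i,\Delta x_i}$, where the $i$th one is computed from $\go$ with the origin moved to $(t_{i-1},x_{i-1})$. If $x=*$, the last factor has a free end. The $k+1$ factors are independent and have mean one.

Let $\chi$ be a countable set of points whose times are distinct from each other and from those of $\go^A$. Sorting chains by their intersection with $\chi$ gives
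\begin{equation}\label{eq:split}
e^{-r_At}\sum_{\sigma\Subset\go^A\cup\chi}w_{t,x}(\sigma)=\sum_{\sigma\Subset\chi}w_{t,x}(\sigma)\,Y^A(\sigma).
\end{equation}
Taking $\chi=\go^{A'}$, with $A'\cap A=\emptyset$ and $r_{A'}<\infty$, we get
\begin{equation}\label{eq:mart}
\E\big[W^{A\cup A'}_{t,x}\,\big|\,\go^{A'}\big]=W^{A'}_{t,x}.
\end{equation}
So if $\mu<\infty$, then $W^a_{t,x}$ is a non-negative martingale as $a$ decreases. It is left-continuous in $a$, and therefore converges a.s.\ as $a\to0$.

\subsection{Two elementary facts}

We use the \emph{subadditivity} inequality $(\sum_ia_i)^q\leq\sum_ia_i^q$, valid for $a_i\geq0$ and $q\in(0,1]$. We also use Dirichlet's integral: for $\kappa>0$, with $t_0=0$ and $t_{k+1}=t$,
\begin{equation}\label{eq:dirichlet}
t^{1-\kappa}\int_{0<t_1<\dots<t_k<t}\ \prod_{i=1}^{k+1}(\Delta t_i)^{\kappa-1}\,\dd t_1\cdots\dd t_k=c_k(\kappa)\,t^{k\kappa},
\qquad c_k(\kappa):=\frac{\Gamma(\kappa)^{k+1}}{\Gamma((k+1)\kappa)}.
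\end{equation}
By Stirling's formula, $\Phi_\kappa(y):=\sum_{k\geq0}c_k(\kappa)y^k$ is finite for all $y\geq0$. Log-convexity of $\Gamma$ gives $\Gamma(1+\kappa)^{k+1}\leq\Gamma(1+(k+1)\kappa)$, that is, $c_k(\kappa)\leq(k+1)\kappa^{-k}$. Hence
\begin{equation}\label{eq:Phi}
\Phi_\kappa(y)\leq4\qquad\text{for }0\leq y\leq\kappa/2.
\end{equation}

\section{Qualitative properties of Lyapunov exponents}\label{sec:qual}

The arguments of this section are classical; compare \cite[Section~5]{BCL}. They rely on Theorem~\ref{thm:local}, whose proof does not use them.

\begin{lemma}\label{lem:qual}
Assume \eqref{eq:small} and $\mu<\infty$. For every $p>0$, the limit $\bar\gamma_\beta(p)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{eq:inf}
|\bar\gamma_\beta(p)|=\inf_{t>0}\frac1t\big|\log\E[W_t^p]\big|.
\end{equation}
It is finite if $p<1+\frac2d$ and $\mu_{1,\infty}(p)<\infty$. The function $\bar\gamma_\beta$ is convex on $[0,\infty)$ and vanishes at $0$ and $1$.
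\end{lemma}

\begin{proof}
Let $\theta_{t,x}$ move the origin to $(t,x)$. The semigroup property of $\rho$ gives
\[
W^a_{t+s,*}=\int_{\R^d}\rho(t,x)\,W^a_{t,x}\;(W^a_{s,*}\circ\theta_{t,x})\,\dd x\qquad\text{a.s.}
\]
Condition on the points before time $t$. By \eqref{eq:average}, the ratio $W^a_{t+s,*}/W^a_{t,*}$ is then a weighted average of variables distributed as $W^a_{s,*}$. By Jensen's inequality, its conditional $p$th moment lies between $1$ and $\E[(W^a_{s,*})^p]$. Hence $t\mapsto|\log\E[(W^a_{t,*})^p]|$ is non-decreasing and subadditive, and the logarithm has the sign of $p-1$.

By Theorem~\ref{thm:local}, $W^a_{t,*}\to W_t$ a.s.\ and in $L^1$, so $W^a_{t,*}=\E[W_t\,|\,\go^{[a,\infty)}]$. It follows that $\E[(W^a_{t,*})^p]\to\E[W_t^p]\in(0,\infty]$; for $p>1$, use Jensen's inequality and Fatou's lemma. The properties above thus pass to $W_t$, and Fekete's lemma gives the limit and \eqref{eq:inf}. Finiteness follows from \eqref{eq:inf} and Theorem~\ref{thm:local}. Convexity follows from H\"older's inequality.
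\end{proof}

\section{Moments of order $p>1$}\label{sec:upper}

\subsection{The statement}

Assume \eqref{eq:small} and let $\alpha:=\min(1,\frac2d)$, so that $\mu_{0,1}(1+\alpha)<\infty$. For $T\geq1$ and $\eta\in(0,1]$, set
\[
\zeta(\eta,T):=
\begin{cases}
\pi\beta^2\sqrt T\,\mu_{0,\eta}(2)&\text{if }d=1,\\[3pt]
2\beta^{1+\frac2d}\displaystyle\int_{(0,\eta)}z^{1+\frac2d}\log\big(Tz^{-\frac6d}\big)\,\lambda(\dd z)&\text{if }d\geq2.
\end{cases}
\]
By \eqref{eq:small}, $\zeta(\eta,T)\to0$ as $\eta\to0$.

\begin{proposition}\label{prop:mom}
Let $p\in(1,1+\frac2d)$ with $\mu_{1,\infty}(p)<\infty$, and let $T\geq1$. Then
\[
M_p(T):=\sup\big\{\E[(W^a_{t,x})^p]:a\in(0,1],\ t\in(0,T],\ x\in\R^d\cup\{*\}\big\}<\infty.
\]
If $p\leq2$ and $\zeta(\eta,T)\leq\frac14$, then
\begin{equation}\label{eq:mom}
M_p(T)\leq2\,\Phi_\kappa\big(2\beta^pT^{3\kappa}\Lambda\big),
\end{equation}
where $\kappa:=\frac13\big(1-\frac d2(p-1)\big)$ and $\Lambda:=\mu_{0,1}(1+\alpha)+\mu_{\eta,\infty}(p)$.
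\end{proposition}

By \eqref{eq:average} and Jensen's inequality, it suffices to treat $x\in\R^d$. We fix such an $x$, as well as $a$ and $t\leq T$, and write $q:=p-1$. Until Section~\ref{sec:d1} we assume $p\leq2$, which implies $q\leq\alpha$, and we fix $\eta$ with $\zeta(\eta,T)\leq\frac14$.

\subsection{Reduction to the spine}

For an interval $J=(s_-,s_+)$ and a chain $\sigma=\{(t_i,z_i)\}_{i=1}^k$ with times in $J$, define
\[
g_J(\sigma):=(s_+-s_-)^{d/2}\prod_{i=1}^{k+1}(\Delta t_i)^{-d/2}\prod_{i=1}^k\beta z_i,
\qquad t_0:=s_-,\quad t_{k+1}:=s_+.
\]
Write $g:=g_{(0,t)}$, and let $\sigma_J$ and $\go'_J$ be the parts of $\sigma$ and $\go'$ with times in $J$. The times of a chain $\tau$ cut $(0,t)$ into a family $\cJ(\tau)$ of $|\tau|+1$ open intervals, and
\begin{equation}\label{eq:product}
g(\sigma)=g(\tau)\prod_{J\in\cJ(\tau)}g_J(\sigma_J)\qquad\text{for }\tau\subseteq\sigma.
\end{equation}

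By Lemma~\ref{lem:spine} and \eqref{eq:split},
\begin{equation}\label{eq:bias}
\E[(W^a_{t,x})^p]=\E\Big[\Big(\sum_{\sigma\Subset\wt\go}w_{t,x}(\sigma)\,Y^{[a,\infty)}(\sigma)\Big)^q\Big].
\end{equation}
Since $\sum_{i=1}^{k+1}\|\Delta x_i\|^2/\Delta t_i\geq\|x\|^2/t$, we have $w_{t,x}(\sigma)\leq g(\sigma)$ whatever the positions are. As $q\leq1$, Jensen's inequality for the average over $\go$ gives
\begin{equation}\label{eq:S}
\E[(W^a_{t,x})^p]\leq\E[S^q],\qquad S:=\sum_{\sigma\Subset\go'_{(0,t)}}g(\sigma).
\end{equation}

\subsection{Erasable chains and tight chains}

Let $\varphi(z):=z^{6/d}$ if $d\geq2$, and $\varphi(z):=0$ if $d=1$. We make three definitions, in which $J=(s_-,s_+)$.
\begin{itemize}
\item A point $(s,z)$ with $s\in J$ is \emph{light in $J$} if $z<\eta$ and $\min(s-s_-,s_+-s)\geq\varphi(z)$.
\item A chain $\sigma$ with times in $J$ is \emph{erasable in $J$} if it is empty, or if it contains a point $(s,z)$ that is light in $J$ and such that $\sigma_{(s_-,s)}$ is erasable in $(s_-,s)$ and $\sigma_{(s,s_+)}$ is erasable in $(s,s_+)$. This is a definition by induction on $|\sigma|$.
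\item A chain $\tau=\{(t_i,z_i)\}_{i=1}^k$ with times in $(0,t)$ is \emph{tight} if no $(t_i,z_i)$ is light in $(t_{i-1},t_{i+1})$, where $t_0=0$ and $t_{k+1}=t$.
\end{itemize}

\begin{lemma}\label{lem:core}
Every chain $\sigma$ with times in $(0,t)$ contains a tight chain $\tau$ such that $\sigma_J$ is erasable in $J$ for all $J\in\cJ(\tau)$.
\end{lemma}

\begin{proof}
The erasability requirement holds for $\tau=\sigma$. Choose a minimal $\tau\subseteq\sigma$ for which it holds. If a point $(t_i,z_i)$ of $\tau$ were light in $J=(t_{i-1},t_{i+1})$, then $\sigma_J$ would be erasable in $J$, and that point could be removed from $\tau$. So $\tau$ is tight.
\end{proof}

\begin{lemma}\label{lem:erase}
For an interval $J\subseteq(0,t)$, let $R_J$ be the sum of $g_J(\sigma)^\alpha$ over all $\sigma\Subset\go'_J$ that are erasable in $J$. Then $\E[R_J]\leq2$.
\end{lemma}

\begin{proof}
For a single point,
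\[
g_J(\{(s,z)\})^\alpha=(\beta z)^\alpha\Big(\frac1{s-s_-}+\frac1{s_+-s}\Big)^{\alpha d/2}.
\]
Fix $z<\eta$ and integrate the last factor over those $s$ for which $(s,z)$ is light. The result is at most $2\log(T/\varphi(z))$ if $d\geq2$, and equals $\pi\sqrt{s_+-s_-}$ if $d=1$. Therefore
\[
\int_{\{\text{light in }J\}}g_J(\{(s,z)\})^\alpha\,m(\dd s,\dd z)\leq\zeta(\eta,T)\leq\tfrac14 .
\]
Let $R^n_J$ be the part of $R_J$ coming from chains with at most $n$ points, and let $e_n:=\sup_J\E[R_J^n]$, so that $e_0=1$. By the definition of erasability and the product rule \eqref{eq:product} for $g_J$,
\[
R^{n+1}_J\leq1+\sum_{(s,z)\in\go'\text{ light in }J}g_J(\{(s,z)\})^\alpha\,R^n_{(s_-,s)}\,R^n_{(s,s_+)}.
\]
The Mecke equation and independence on disjoint intervals give $e_{n+1}\leq1+e_n^2/4$. Hence $e_n\leq2$ for all $n$, and monotone convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mom}]
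Lemma~\ref{lem:core}, \eqref{eq:product} and subadditivity with exponent $\alpha$ give
\[
S\leq\sum_{\tau\Subset\go'_{(0,t)}\text{ tight}}g(\tau)\prod_{J\in\cJ(\tau)}R_J^{1/\alpha}.
\]
Take the $q$th power, use subadditivity again, and apply the Mecke equation. For fixed $\tau$ the $R_J$ are independent, and $\E[R_J^{q/\alpha}]\leq2$ by Lemma~\ref{lem:erase}, since $q\leq\alpha$. Thus
\begin{equation}\label{eq:tight}
\E[S^q]\leq\int_{\{\text{tight}\}}2^{|\tau|+1}g(\tau)^q\,\wh m(\dd\tau).
\end{equation}
Consider chains with $k$ points, and put $s_i:=\Delta t_i/t\leq1$. Since $qd/2=1-3\kappa$,
\[
g(\tau)^q\,\wh m(\dd\tau)=(\beta^pt^{3\kappa})^k\prod_{i=1}^{k+1}s_i^{3\kappa-1}\prod_{i=1}^kz_i^p\,\dd s_i\,\lambda(\dd z_i).
\]
In a tight chain, each mark satisfies $z_i\geq\eta$ or $\varphi(z_i)>t\min(s_i,s_{i+1})\geq ts_is_{i+1}$. The second case requires $d\geq2$, and then
\[
z_i^p=z_i^{1+\alpha}\varphi(z_i)^{-\kappa}\leq z_i^{1+\alpha}(ts_is_{i+1})^{-\kappa}.
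\]
So the integral of $z_i^p\,\lambda(\dd z_i)$ over the allowed marks is at most $\Lambda\,(T/t)^\kappa(s_is_{i+1})^{-\kappa}$. Each $s_i$ occurs in at most two of these factors, so its total exponent is at least $\kappa-1$. By \eqref{eq:dirichlet}, chains with $k$ points contribute at most $2\,(2\beta^pT^{3\kappa}\Lambda)^kc_k(\kappa)$ to \eqref{eq:tight}. Summing over $k$ and using \eqref{eq:S} proves \eqref{eq:mom}.
\end{proof}

\subsection{The case $d=1$ and $p\in(2,3)$}\label{sec:d1}

Here $q\in(1,2)$, and both $\mu_{0,\infty}(2)$ and $\mu_{0,\infty}(p)$ are finite. By the case $p=2$, we have $K_1:=M_2(T)^{1/2}<\infty$ and $\|Y^{[a,\infty)}(\sigma)\|_{L^q}\leq K_1^{|\sigma|+1}$. Put $\wt g_J(\sigma):=K_1^{|\sigma|}g_J(\sigma)$, and define $\wt S(\go')$ as $S$ with $\wt g$ in place of $g$. Minkowski's inequality for the average over $\go$ in \eqref{eq:bias} gives
\[
\E[(W^a_{t,x})^p]\leq K_1^q\,\E[\wt S(\go')^q].
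\]
By \eqref{eq:dirichlet}, $\int\wt g_J\,\dd\wh m\leq K_2:=\Phi_{1/2}(K_1\beta^2\mu_{0,\infty}(2)\sqrt T)$ for all $J\subseteq(0,t)$. So, by \eqref{eq:product},
\begin{equation}\label{eq:U}
\int\wt g(\tau\cup\sigma')\,\wh m(\dd\sigma')\leq U(\tau):=K_2^{|\tau|+1}\,\wt g(\tau),
\end{equation}
where all chains have times in $(0,t)$. In particular, $\E[\wt S(\go'\cup\sigma)]\leq\sum_{\tau\subseteq\sigma}U(\tau)$. Apply the Mecke equation, then Jensen's inequality and subadditivity with exponent $q-1$, and finally \eqref{eq:U}:
\begin{align*}
\E[\wt S(\go')^q]&=\int\wt g(\sigma)\,\E[\wt S(\go'\cup\sigma)^{q-1}]\,\wh m(\dd\sigma)
\leq\int\sum_{\tau\subseteq\sigma}\wt g(\sigma)\,U(\tau)^{q-1}\,\wh m(\dd\sigma)\\
&=\iint\wt g(\tau\cup\sigma')\,U(\tau)^{q-1}\,\wh m(\dd\sigma')\,\wh m(\dd\tau)
\leq\int U^q\,\dd\wh m .
\end{align*}
By \eqref{eq:dirichlet}, the last integral is at most $K_2^q\,\Phi_{1-q/2}\big((K_1K_2)^q\beta^p\mu_{0,\infty}(p)T^{1-q/2}\big)<\infty$. This completes the proof of Proposition~\ref{prop:mom}.\qed

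\section{Proof of Theorem \ref{thm:local} and upper bound in Theorem \ref{thm:rate}}\label{sec:local}

\subsection{Proof of Theorem \ref{thm:local}}

The two convergence statements follow from the moment bound in the same way as in \cite[Section~7.1]{BCL}.

\subsubsection*{Convergence in $L^p(\P)$}
If $p>1$, the martingale $W^a_{t,x}$ is bounded in $L^p$ by Proposition~\ref{prop:mom}, which gives (iii). Applied to the restriction of $\lambda$ to $(0,b)$, this shows that for every $b\in(0,\infty)$, the variables $W^{[a,b)}_{t,x}$ converge a.s.\ and in $L^1$ to a limit $V_b$ of mean one.

Now let $p=1$ and $\mu<\infty$. Since $W^a_{t,x}\geq e^{-\beta\mu_{b,\infty}(1)t}\,W^{[a,b)}_{t,x}$, the a.s.\ limit of $W^a_{t,x}$ has mean at least $e^{-\beta\mu_{b,\infty}(1)t}$. Letting $b\to\infty$, we see that this mean is one. Scheff\'e's lemma gives convergence in $L^1$.

\subsubsection*{Conditional convergence}
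We may assume $p>1$. By \eqref{eq:split},
\[
\frac{\cZ^a_\beta(t,x)}{\rho(t,x)}=\sum_{\sigma\Subset\go^{[1,\infty)}}w_{t,x}(\sigma)\,Y^{[a,1)}(\sigma).
\]
Fix $\go^{[1,\infty)}$. Each $Y^{[a,1)}(\sigma)$ is a product of independent martingales. By Proposition~\ref{prop:mom} for the restriction of $\lambda$ to $(0,1)$, its $L^p$-norm is at most $K^{|\sigma|+1}$, with $K$ independent of $a$ and $\sigma$. By Minkowski's inequality and Theorem~\ref{thm:A},
\[
\sup_{a\in(0,1]}\E_<[\cZ^a_\beta(t,x)^p]^{1/p}\leq K\,\cZ^1_{K\beta}(t,x)<\infty\qquad\text{a.s.}
\]
(If $\mu<\infty$, the right-hand side has finite mean, and Theorem~\ref{thm:A} is not needed.) So $\cZ^a_\beta(t,x)$ is conditionally a martingale bounded in $L^p$. This proves (ii) and the existence of a finite limit in (i).

\subsubsection*{Positivity}
For $b\leq1$, \eqref{eq:mart} and $L^1$-convergence give $V_b=\E[V_1\,|\,\go^{(0,b)}]$. By backward martingale convergence and Kolmogorov's zero--one law, $V_{1/n}\to\E[V_1]=1$ a.s. Hence a.s.\ $V_{1/n}>0$ for some $n$. Keeping only chains with marks below $b$ in \eqref{eq:Z} gives $\cZ_\beta(t,x)\geq\rho(t,x)e^{-\beta\mu_{b,1}(1)t}V_b$, and (i) follows.\qed

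\subsection{Proof of Theorem \ref{thm:rate} (upper bound)}

Put $\hat\beta:=\beta^{1+2/d}$. For a small constant $c>0$, apply \eqref{eq:mom} with
\[
\eta=1,\qquad T=e^{c/\hat\beta},\qquad\kappa=\hat\beta/c,\qquad\text{and exponent }p_\beta=1+\tfrac2d-\tfrac6d\kappa .
\]
Then $\zeta(1,T)=2c\,\mu_{0,1}(1+\frac2d)+O(\hat\beta)$, $T^{3\kappa}=e^3$ and $\Lambda\leq\mu_{0,\infty}(1+\frac2d)$. Also $\beta^{p_\beta}\leq2\hat\beta=2c\kappa$ for small $\beta$. So if first $c$ and then $\beta$ are chosen small, we have $\zeta(1,T)\leq\frac14$ and $2\beta^{p_\beta}T^{3\kappa}\Lambda\leq\kappa/2$. By \eqref{eq:Phi} and Fatou's lemma, $\E[W_T^{p_\beta}]\leq8$.

Any fixed $p\in(1,1+\frac2d)$ is below $p_\beta$ for small $\beta$, and \eqref{eq:inf} gives $\bar\gamma_\beta(p)\leq(\log8)e^{-c/\hat\beta}$. For $p<1$, convexity gives $|\bar\gamma_\beta(p)|\leq d\,\bar\gamma_\beta(1+\frac1d)$. Decreasing $c$ absorbs the prefactors.\qed

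\section{Moments of order $p\in(0,1)$: Theorem \ref{thm:int} and lower bound in Theorem \ref{thm:rate}}\label{sec:frac}

\subsection{Clusters}

Assume $\lambda\not\equiv0$ and $\mu<\infty$. Fix $a_0\in(0,1]$ with $\ell:=\lambda([a_0,\infty))>0$, and put $r:=\beta\mu_{a_0,\infty}(1)\in(0,\infty)$. Let $k\geq2$ be an integer; for Theorem~\ref{thm:int}, $k=2$ is enough. For $\delta\in(0,1)$, let
\begin{equation}\label{eq:v}
D:=\{s\in(0,1)^k:s_1\cdots s_k\leq\delta\},\qquad
v:=\mathrm{Vol}(D)=\delta\sum_{j=0}^{k-1}\frac{|\log\delta|^j}{j!}.
\end{equation}
The formula for $v$ is the probability that a sum of $k$ independent standard exponential variables exceeds $|\log\delta|$.

A \emph{cluster} is a chain of $k+1$ points, with marks at least $a_0$, whose $k$ internal time gaps form a vector in $D$. Positions play no role, so we may also speak of clusters of $\go'$. Set
\begin{equation}\label{eq:param}
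h:=2^{-4-\frac d2},\qquad H:=\frac{(k+1)e^{rk}}{h\,r^{k+1}},\qquad T:=\frac Hv .
\end{equation}
Note that $H$ does not depend on $\delta$.

\begin{lemma}\label{lem:wait}
The probability that $\go'$ has no cluster with times in $(0,T)$ is at most $h$.
\end{lemma}

\begin{proof}
The points of $\go'$ with mark at least $a_0$ arrive at rate $r$. Divide them into successive groups of $k+1$. The vectors of $k+1$ interarrival times of the groups are i.i.d. A group is a cluster when the last $k$ entries of its vector lie in $D$, which has probability at least $(re^{-r})^kv$. By Wald's identity, the expected time at which the first such group is complete is at most
\[
\frac{k+1}r\cdot\frac1{(re^{-r})^kv}=hT.
\]
Now apply Markov's inequality.
\end{proof}

\subsection{The test function}

The spine therefore meets a cluster in most time intervals of length $T$. In $\go$ itself, the mean number of clusters within diffusive reach during such an interval is of order $T^{1+d/2}\delta^{d/2}v$. This tends to zero with $\delta$, and the next proposition turns the discrepancy into exponential decay.

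\begin{proposition}\label{prop:frac}
Suppose that
\begin{equation}\label{eq:eps}
\gep:=\big((8\pi)^{d/2}\ell\big)^{k+1}\,H^{1+d/2}\,(\delta/v)^{d/2}\leq h .
\end{equation}
Then $\E[W_{nT}^{1/2}]\leq2^{-n}$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Call the intervals $((j-1)T,jT)$, $1\leq j\leq n$, \emph{blocks}. A chain $\sigma$ is \emph{admissible} if all its times lie in blocks, and its part in each block is either empty or a single cluster. Let $N(\sigma)$ be the number of blocks it occupies. Define
\[
f(\sigma):=h^{-N(\sigma)}\prod_{i=1}^{|\sigma|}2^{d/2}\exp\Big(-\frac{\|\Delta x_i\|^2}{4\Delta t_i}\Big),
\qquad
F(\go):=\sum_{\sigma\Subset\go\text{ admissible}}f(\sigma).
\]
The empty chain is admissible, so $F\geq1$. We estimate $\E[F]$ and $\E[W^a_{nT,*}/F]$ for $a\leq a_0$.

\medskip
\noindent\emph{Step 1. The mean of $F$.}
By \eqref{eq:mecke}, $\E[F]$ is the integral of $f$ over admissible chains with respect to $\wh\nu$. Integrate the positions, starting from the last one, and then the marks. The $i$th point yields the factor $\ell\,(8\pi\Delta t_i)^{d/2}$.

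Fix the indices $j_1<\dots<j_N$ of the occupied blocks, and put $j_0:=0$. For the $l$th cluster:
\begin{itemize}
\item the gap preceding its first point is at most $(j_l-j_{l-1}+1)T\leq2^{j_l-j_{l-1}}T$;
\item the product of its $k$ internal gaps is at most $\delta$;
\item its $k+1$ times range over a set of volume at most $Tv$.
\end{itemize}
Since $T=H/v$, this cluster contributes at most
\[
h^{-1}\big((8\pi)^{d/2}\ell\big)^{k+1}\big(2^{j_l-j_{l-1}}T\delta\big)^{d/2}\,Tv
=\frac\gep h\,2^{(j_l-j_{l-1})d/2}.
\]
By \eqref{eq:eps}, the product over $l$ is at most $2^{nd/2}$. There are $2^n$ sets of occupied blocks, so
\begin{equation}\label{eq:first}
\E[F]\leq2^{(1+d/2)n}.
\end{equation}

\noindent\emph{Step 2. The size-biased mean of $1/F$.}
In each block where $\go'$ has a cluster, select the first one in the lexicographic order of times. Placing the selected points on the path $B$ gives an admissible chain $\sigma^\circ\subseteq\wt\go$. Hence $F(\go\cup\wt\go)\geq f(\sigma^\circ)$.

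The selection depends only on $\go'$. Given $\go'$, the vectors $\Delta x_i/\sqrt{\Delta t_i}$ of $\sigma^\circ$ are therefore independent standard Gaussian vectors. Such a vector $X$ satisfies $\E[e^{\|X\|^2/4}]=2^{d/2}$, so
\[
\E[1/f(\sigma^\circ)\,|\,\go']=h^{N(\sigma^\circ)}.
\]
The blocks are occupied independently, and by Lemma~\ref{lem:wait} each is unoccupied with probability at most $h$. By Lemma~\ref{lem:spine},
\begin{equation}\label{eq:second}
\E\big[W^a_{nT,*}/F\big]=\E\big[1/F(\go\cup\wt\go)\big]\leq\E\big[h^{N(\sigma^\circ)}\big]\leq(2h)^n .
\end{equation}

\noindent\emph{Step 3. Conclusion.}
By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:second},
\[
\E\big[(W^a_{nT,*})^{1/2}\big]^2\leq\E[F]\;\E\big[W^a_{nT,*}/F\big]\leq\big(2^{2+d/2}h\big)^n=4^{-n}.
\]
Let $a\to0$ and use Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}

Existence and finiteness of the exponents are contained in Lemma~\ref{lem:qual}. Take $k=2$. Then $\delta/v=(1+|\log\delta|)^{-1}$ tends to zero with $\delta$, while $H$ is fixed. So \eqref{eq:eps} holds for small $\delta$, and Proposition~\ref{prop:frac} gives $\bar\gamma_\beta(\frac12)\leq-(\log2)/T$. Since $\bar\gamma_\beta$ is convex and vanishes at $0$ and $1$,
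\begin{equation}\label{eq:final}
\bar\gamma_\beta(p)\leq-\min(p,1-p)\,\frac{2\log2}T\quad\text{for }p\in(0,1),
\qquad
\bar\gamma_\beta(p)\geq(p-1)\,\frac{2\log2}T\quad\text{for }p>1 .
\end{equation}
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:rate} (lower bound)}

The bounds \eqref{eq:final} hold for any $k$ and $\delta$ satisfying \eqref{eq:eps}, so it remains to choose these parameters. Let $\beta<1$, $\hat\beta:=\beta^{1+2/d}$ and $\delta=e^{-L}$. The constants $C_i$ below depend only on $d$, $\lambda$ and $a_0$.

By \eqref{eq:param} and \eqref{eq:v}, we have $H\leq C_0^k\beta^{-(k+1)}$ and $\delta/v\leq(k/L)^{k-1}$. Since $k+1\leq3(k-1)$, this gives
\[
\gep^{2/d}\leq\hat\beta^{-2}\Big(\frac{C_1k}{\hat\beta L}\Big)^{k-1}.
\]
Choose $k:=1+\lceil|\log\hat\beta|\rceil$, so that $\hat\beta^{-2}\leq e^{2(k-1)}$, and $L:=C_1e^2h^{-2/d}k/\hat\beta$. Then $\gep\leq h^{k-1}\leq h$. As $v\geq\delta$, for small $\beta$ we have
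\[
\log T\leq\log H+L\leq C_2\,\hat\beta^{-1}|\log\beta| .
\]
The lower bound now follows from \eqref{eq:final}.\qed

\begin{thebibliography}{99}

\bibitem{ACHZ} E.~Arias-Castro, E.~J.~Cand\`es, H.~Helgason and O.~Zeitouni.
Searching for a trail of evidence in a maze.
\emph{Ann. Statist.} 36, 2008. arXiv:math/0701668.

\bibitem{BP} N.~Berger and Y.~Peres.
Detecting the trail of a random walker in a random scenery.
\emph{Electron. J. Probab.} 18, 2013. arXiv:1210.0314.

\bibitem{BCL} Q.~Berger, C.~Chong and H.~Lacoin.
The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency.
\emph{Comm. Math. Phys.} 402(3):2215--2299, 2023. Section numbers refer to arXiv:2111.07988.

\bibitem{BL} Q.~Berger and H.~Lacoin.
The continuum directed polymer in L\'evy noise.
\emph{J. \'Ec. polytech. Math.} 9, 2022. arXiv:2007.06484.

\bibitem{Bir} M.~Birkner.
A condition for weak disorder for directed polymers in random environment.
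\emph{Electron. Commun. Probab.} 9, 2004.

\bibitem{CK} C.~Chong and P.~Kevei.
Intermittency for the stochastic heat equation with L\'evy noise.
\emph{Ann. Probab.} 47(4):1911--1948, 2019.

\bibitem{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L.~Toninelli.
Fractional moment bounds and disorder relevance for pinning models.
\emph{Comm. Math. Phys.} 287, 2009. arXiv:0712.2515.

\bibitem{GT} G.~Giacomin and F.~L.~Toninelli.
Smoothing effect of quenched disorder on polymer depinning transitions.
\emph{Comm. Math. Phys.} 266, 2006.

\bibitem{JL} S.~Junk and H.~Lacoin.
Strong disorder and very strong disorder are equivalent for directed polymers.
arXiv:2402.02562, 2024.

\bibitem{Lac} H.~Lacoin.
New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$.
\emph{Comm. Math. Phys.} 294, 2010.

\bibitem{LS} H.~Lacoin and J.~Sohier.
Disorder relevance without Harris criterion: the case of pinning model with $\gamma$-stable environment.
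\emph{Electron. J. Probab.} 22, 2017. arXiv:1610.06786.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Ton} F.~L.~Toninelli.
Coarse graining, fractional moments and the critical slope of random copolymers.
\emph{Electron. J. Probab.} 14, 2009.

\bibitem{Viv} R.~Viveros.
Directed polymer in $\gamma$-stable random environments.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021. arXiv:1903.05058.

\end{thebibliography}

\end{document}
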